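\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Impact of the signal-to-noise ratio on the number of mass points of the optimal input of a Rayleigh fading channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many amplitude levels are needed to attain the capacity of a Rayleigh fading channel when neither end of the link knows the fading? Under an average power constraint $P$, the optimal input has been known since 2001 to use a finite number $N(P)$ of levels. The growth of this number with $P$ has remained unknown.

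We regard the optimal input as an evolutionary stable strategy, whose dominant traits are the mass points, and we study the Hopf--Cole transform of the factor of the fitness that vanishes at these traits. We prove that
$$
N(P)=\frac{(\log P)^2}{2\pi^2}+\frac{2}{\pi^2}\log P\,\log\log P+O(\log P)\qquad\text{as }P\to\infty,
$$
and we determine how the levels are distributed, uniformly in $P$. The main step is a comparison, based on total positivity, with two problems that are solved by rational functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and motivations}

The basic model of a wireless link whose gain changes too fast to be measured is the noncoherent Rayleigh fading channel
\begin{equation}\label{eq:channel}
Y=HX+Z,\qquad \E|X|^2\le P .
\end{equation}
Here $X$ is the complex input and $Y$ is the output. The fading $H$ and the noise $Z$ are standard circular complex Gaussian variables, independent of each other and of $X$. Their values are unknown to the transmitter and to the receiver. The parameter $P$ is the signal-to-noise ratio, and the capacity $\mathsf C$ is the maximum of the mutual information $I(X;Y)$ over the inputs allowed in \eqref{eq:channel}.

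Without fading the optimal input is Gaussian. With fading, the optimal amplitude $|X|$ takes only finitely many values. How many are there, and where are they placed?

A similar question arises in evolutionary biology. A population structured by a continuous trait often concentrates on a few dominant traits, and one wants to count them \cite{GLM}. In this work we consider the channel \eqref{eq:channel}, and we answer both questions above for large $P$.

\subsection{State of the art}

Richters \cite{Ric} conjectured that the optimal amplitude for \eqref{eq:channel} is discrete. Abou-Faycal, Trott and Shamai \cite{AFTS} proved that it has finitely many mass points. Their argument proceeds by contradiction and gives no bound on the number $N$ of these points. The capacity is $\log\log P+O(1)$ for large $P$ \cite{TE,LM}, and the inequality $\mathsf C\le\log N$ then gives $N\ge c\log P$. Favano, Barletta, Dytso and Kramer \cite{FBDK} obtained upper and lower bounds on the number of levels when a peak constraint is also imposed. To our knowledge, the order of growth of $N$ for \eqref{eq:channel} was not known.

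More is known for the Gaussian channel with a peak constraint $|X|\le A$, where discreteness is due to Smith \cite{Smi}. Dytso, Yagli, Poor and Shamai \cite{DYPS} bounded the number of mass points by $O(A^2)$ by counting sign changes. Abbott and Machta \cite{AM} predicted the order $A^{4/3}$. Lower bounds of orders $A\sqrt{\log A}$ and $A^{4/3}$ were proved in \cite{WBD} and \cite{FBD}, and the asymptotics of the support have recently been obtained in \cite{G1,G2}. Fading channels are named in \cite{WBD} as a direction for further work.

A related problem is studied in the article of G\'arriz, L\'eculier and Mirrahimi \cite{GLM} on horizontal gene transfer, which builds on the Hamilton--Jacobi approach of \cite{DJMP}. Our analysis resembles it in two respects. First, at an equilibrium the fitness and its derivative vanish at every dominant trait, and these conditions are used as equations for the masses of the traits. Second, an exponentially small quantity is studied through its rescaled logarithm, the Hopf--Cole transform.

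\subsection{Assumptions}

We assume only that $P\ge P_0$, where $P_0$ is a large absolute constant. The letters $c,C$ denote positive absolute constants, and the constants in $O(\cdot)$ are absolute too. Logarithms are natural.

To an input $X$ we attach the \emph{trait} $s=1/(1+|X|^2)\in(0,1]$. Given $X$, the phase of $Y$ is uniform and $y=|Y|^2$ has density $se^{-sy}$. We use the following result.

\begin{thm}[\cite{AFTS}]\label{thm:AFTS}
The capacity is attained, and the optimal law of the trait is $\sum_{j=1}^Np_j\delta_{s_j}$ with $N<\infty$, $p_j>0$ and $0<s_1<\dots<s_N=1$. Let
$$
p(y)=\sum_jp_js_je^{-s_jy},\qquad \mathsf D(s)=\int_0^\infty se^{-sy}\log\frac{se^{-sy}}{p(y)}\dd y .
$$
There is a multiplier $\lambda\ge0$ such that
\begin{equation}\label{eq:ESS}
F(s):=\mathsf D(s)-\mathsf C-\lambda\Big(\frac1s-1-P\Big)\le0\quad\text{on }(0,1],\qquad F(s_j)=0\quad\text{for all }j .
\end{equation}
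\end{thm}

\subsection{Preliminary tools}

\subsubsection{A reformulation of the problem}

In the language of \cite{GLM}, condition \eqref{eq:ESS} says that the optimal input is an \emph{evolutionary stable strategy} with fitness $F$ and dominant traits $s_j$. Let $\gamma$ be Euler's constant and put
$$
\kappa=e^{\mathsf C+1+\gamma-\lambda(1+P)},\qquad \mu_j=\kappa p_j,\qquad m_j=\mu_js_j,
$$
$$
q(y)=y\sum_jm_je^{-s_jy},\qquad q_*(y)=e^{-\lambda y},\qquad \ell=\log\frac q{q_*} .
$$
The identities $\int_0^\infty se^{-sy}\log(sy)\dd y=-\gamma$ and $\int_0^\infty se^{-sy}y\dd y=1/s$ give
$$
F(s)=-s\,\Phi(s),\qquad \Phi(s):=\int_0^\infty e^{-sy}\ell(y)\dd y .
$$
The traits $s_j<1$ are interior minima of $\Phi$. Therefore
\begin{equation}\label{eq:contact}
\Phi\ge0\ \text{ on }(0,1],\qquad \Phi(s_j)=0\quad(j\le N),\qquad \Phi'(s_j)=0\quad(j<N).
\end{equation}

\subsubsection{A rule of signs and a correlation inequality}

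We use Descartes' rule for Laplace transforms \cite[Part V]{PS}, \cite{Kar}. Suppose that the transform of a nonzero real measure on $(0,\infty)$ converges absolutely on an open half-line. Then its number of zeros there, counted with multiplicity, is at most the number of sign changes of the measure.

A \emph{Chebyshev space} is a space of smooth functions on $(0,\infty)$ in which every nonzero element has fewer zeros, counted with multiplicity, than the dimension. An \emph{exponential space} is the span of the functions $y^ae^{-ty}$, $0\le a<d_t$, where $t$ runs over a finite set of \emph{nodes}. Exponential spaces are Chebyshev spaces. Descartes' rule has the following consequence.
\begin{itemize}
\item[(D)] Let $f\not\equiv0$ be orthogonal to an exponential space of dimension $n$, and let its Laplace transform converge absolutely near the nodes. Then $f$ has at least $n$ sign changes.
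\end{itemize}

Let $\mathcal C_n=\{0<y_1<\dots<y_n\}$, with the coordinatewise order. The FKG inequality \cite{FKG}, in its continuous form \cite{KR}, concerns a probability density $\pi$ on $\mathcal C_n$ such that
\begin{equation}\label{eq:lattice}
\pi(y\vee y')\,\pi(y\wedge y')\ge\pi(y)\,\pi(y').
\end{equation}
It states that $\E[\varphi\psi]\le\E[\varphi]\,\E[\psi]$ if $\varphi\ge0$ is nonincreasing and $\psi\ge0$ is nondecreasing. The inequality is reversed if both functions are nondecreasing.

\subsection{Main results}

\subsubsection{First properties of the equilibrium}

The multiplier $\lambda$ fixes the range of the traits.

\begin{thm}\label{thm:first}
We have $0<s_1\le\lambda<s_2$ and $\sum_{\sigma\le s_j\le2\sigma}\mu_j\le C$ for all $\sigma>0$. Moreover,
\begin{equation}\label{eq:L}
L:=\log\frac1\lambda=\log P+\log\log P+O(1).
\end{equation}
\end{thm}

\subsubsection{Asymptotic behavior at high signal-to-noise ratio}

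We set aside the single trait $s_1\le\lambda$ and define
\begin{equation}\label{eq:B}
\Gamma=\frac{3\lambda}2,\qquad B(s)=\prod_{j=2}^N\frac{s-s_j}{s+s_j-\Gamma}.
\end{equation}
Near each $s_j$ with $2\le j<N$, the fitness is the product of $B^2$ and an analytic function. It is convenient to use the logarithmic variable $\omega=x+i\theta$ given by
$$
s=\frac\Gamma2+e^{-\omega},\qquad s_j=\frac\Gamma2+e^{-x_j}\quad(2\le j\le N).
$$
Since $s_j>\lambda$, we have
\begin{equation}\label{eq:xj}
s_j/4\le e^{-x_j}<s_j,\qquad 0<x_j\le L+\log4 .
\end{equation}
In this variable $B=\prod_j\tanh\frac{x_j-\omega}2$. We put
$$
U(\omega)=-2\log|B|=2\sum_{j=2}^N\log\Big|\coth\frac{\omega-x_j}2\Big| .
$$
With $\e=1/L$, the Hopf--Cole transform of $B^2$ is $u_\e(z)=-\e\,U(z/\e)$.

\begin{thm}\label{thm:HC}
For all $2\le r\le L$,
$$
\int_0^r\big|U(x)-x-\log x\big|\dd x\le Cr .
$$
In particular, $u_\e$ converges to $u(z)=-z$ in $L^1(0,1)$ as $P\to\infty$.
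\end{thm}

\subsubsection{The limit profile}

Let $\mathcal N(r)$ be the number of optimal amplitude levels with $\log(1+|X|^2)\le r$. Our main result is the following.

\begin{thm}\label{thm:main}
Uniformly for $P\ge P_0$ and $2\le r\le L$,
\begin{equation}\label{eq:local}
\mathcal N(r)=\frac{r^2}{2\pi^2}+\frac{r\log r}{\pi^2}+O(r).
\end{equation}
The total number of amplitude levels is
\begin{equation}\label{eq:total}
N=\frac{(\log P)^2}{2\pi^2}+\frac2{\pi^2}\log P\,\log\log P+O(\log P).
\end{equation}
\end{thm}

\subsection{Comments and comparison with the previous results}

The lower bound $N\ge e^{\mathsf C}$ misses the true order by a factor $\log P$. It would be sharp if the levels were spaced regularly in $\log|X|^2$. By \eqref{eq:local}, their mean density near $\log|X|^2=r$ is instead close to $r/\pi^2$. It increases over the whole range and does not depend on $P$ to leading order. For the Gaussian channel the growth is only of order $A^{4/3}$ in the length of the input range, whereas here it is quadratic in $L$. We use no result about the Gaussian channel.

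The proof runs as follows. Conditions \eqref{eq:contact} say that $q-q_*$ is orthogonal to an exponential space for a certain weight $w$. For given traits, this is a linear system for the masses. If $w$ is an exponential, the system is solved by rational functions, as in least squares rational approximation \cite{Wal}. The true weight depends on the unknown, but we show that the solution depends monotonically on the weight. This is in the spirit of A.~Markov's theorem on zeros of orthogonal polynomials \cite[Section 6.12]{Sze}. The tools for this step come from total positivity \cite{Kar,KR} and are not in \cite{GLM}.

We do not treat peak constraints or several antennas, and we do not identify the term of order $\log P$ in \eqref{eq:total}.

\subsection{Organization of the article}

Section~\ref{sec:est} contains the proof of Theorem~\ref{thm:first} and the estimates on the weight. Section~\ref{sec:comp} compares the equilibrium with two explicit problems. Theorem~\ref{thm:HC} is proved in Section~\ref{sec:limit}, and Theorem~\ref{thm:main} in Section~\ref{sec:profile}.

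\section{Estimates on the equilibrium}\label{sec:est}

\subsection{The proof of Theorem \ref{thm:first}}

\textbf{The multiplier.} From $F(1)=0$ we get $0\le\mathsf D(1)=\mathsf C-\lambda P$. Also $\mathsf C\le\log(1+P)$, because $h(Y)\le\log\pi e(1+P)$ and $h(Y|X)\ge\log\pi e$. Hence $\lambda\le\log(1+P)/P$, which is as small as we wish for $P_0$ large.

Since $\ell(y)/y\to\lambda-s_1$ as $y\to\infty$, we have $s^2\Phi(s)\to\lambda-s_1$ as $s\to0$. By \eqref{eq:contact}, $s_1\le\lambda$. In particular $\lambda>0$ and $N\ge2$. Averaging the equalities $F(s_j)=0$ with the weights $p_j$ then gives
\begin{equation}\label{eq:power}
\sum_jp_j/s_j=1+P .
\end{equation}

Next we write
\begin{equation}\label{eq:nu}
q(y)-q_*(y)=y\int e^{-sy}\dd\nu(s),\qquad \nu=\sum_jm_j\delta_{s_j}-\one_{(\lambda,\infty)}\dd s .
\end{equation}
If $a\ge1$ traits lie in $(0,\lambda]$, then $\nu$ has $2(N-a)+1$ sign changes. The functions $\ell$ and $q-q_*$ have the same sign. Applying Descartes' rule twice, we find that $\Phi$ has at most $2(N-a)+1$ zeros. By \eqref{eq:contact} it has at least $2N-1$. So $a=1$.

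\medskip\noindent
\textbf{The masses.} Let $M_j=\sum_{s_j\le s_i\le2s_j}\mu_i$. Then $q(y)\ge M_js_jy\,e^{-2s_jy}$, so that
$$
0=s_j\Phi(s_j)\ge\log M_j-\gamma-2+\lambda/s_j .
$$
Thus
\begin{equation}\label{eq:mass}
M_j\le Ce^{-\lambda/s_j}.
\end{equation}
Applying this to the smallest trait in $[\sigma,2\sigma]$ gives the bound in the theorem. We have $q(y)=\sum_j\mu_j\,s_jy\,e^{-s_jy}$, and summing over dyadic intervals yields
\begin{equation}\label{eq:qbound}
\sum_jm_j\le C,\qquad |(y\partial_y)^aq|\le C\quad(a=0,1,2).
\end{equation}

\medskip\noindent
\textbf{The output density.} By \eqref{eq:contact}, and since $\ell\le C+y$,
$$
\int_0^\infty(q-q_*)\,\ell\dd y=-\sum_jm_j\Phi'(s_j)-\Phi(\lambda)\le m_N\int_0^\infty ye^{-y}\ell\dd y\le C .
$$
As $q$ and $q_*$ are bounded, $(q-q_*)\ell\ge c\,(q-q_*)^2$. So the function $f(t)=(q-q_*)(e^t)$ satisfies $\int_t^{t+1}f^2\le Ce^{-t}$, and $|f''|\le C$ by \eqref{eq:qbound}. On an interval of length one we have the interpolation inequality
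$$
\|f\|_\infty+\|f'\|_\infty\le C\big(\|f\|_2^{2/5}\|f''\|_\infty^{3/5}+\|f\|_2\big).
$$
Hence $|f|+|f'|\le Ce^{-t/5}$ for $t\ge0$. On $(0,4/\lambda]$ we have $q_*\ge e^{-4}$ and $y|q_*'|\le1$. Therefore there is an absolute constant $y_1\ge1$ such that
\begin{equation}\label{eq:close}
|\ell(y)|+y|\ell'(y)|\le\min\{1,Cy^{-1/5}\}\qquad\text{for }y_1\le y\le4/\lambda .
\end{equation}

\medskip\noindent
\textbf{The value of $L$.} We have $\sum_j\mu_j=\int q\dd y/y$ and $\sum_j\mu_j/s_j=\int q\dd y$. By \eqref{eq:close} these sums are at least $cL$ and $c/\lambda$. By \eqref{eq:mass} and $s_2>\lambda$ they are at most $CL$ and $C/\lambda$; for the first trait we use $\mu_1/s_1\le Ce^{-\lambda/s_1}/s_1\le C/\lambda$. By \eqref{eq:power} the quotient of the two sums is $1+P$. Thus $L-\log L=\log P+O(1)$, and \eqref{eq:L} follows. \qed

\subsection{The weight}

We write $\ell=(q-q_*)\,w$, where
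\begin{equation}\label{eq:w}
w=e^{\lambda y}\frac{\ell}{e^\ell-1}>0,\qquad w\le\frac{1+|\ell|}{\max\{q,q_*\}} .
\end{equation}

\begin{prp}\label{prp:weight}
There are $y_0\in(0,1]$ and a nondecreasing function $g$ with $1\le g\le C$ such that
\begin{itemize}
\item[(i)] $\ell<0$ on $(0,y_0]$,
\item[(ii)] $e^{\Gamma y}g/w$ is nondecreasing on $(0,\infty)$,
\item[(iii)] $e^{\lambda y}g\,w$ is nondecreasing on $[y_0,\infty)$.
\end{itemize}
\end{prp}

\begin{proof}
By \eqref{eq:qbound}, $q\le Cy$. This gives (i) with an absolute constant $y_0$. We have
$$
\ell'=\lambda+\frac1y-\bar s(y),\qquad \bar s(y)=\frac{\sum_jm_js_je^{-s_jy}}{\sum_jm_je^{-s_jy}}\in(0,1],
$$
and $\bar s$ is nonincreasing. Let $\beta=|\ell'|\,\one_{[y_0,4/\lambda]}$. This function is bounded by $C$ on $[y_0,y_1]$ and by $Cy^{-6/5}$ beyond $y_1$, by \eqref{eq:close}. So $g(y)=\exp\int_0^y\beta$ satisfies $1\le g\le C$.

The derivative of $t\mapsto\log\frac t{e^t-1}$ lies in $(-1,0)$. Hence
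$$
\lambda-(\ell')_+\le(\log w)'\le\lambda+(\ell')_- .
$$
On $(0,y_0]$ we have $\ell'\ge0$. For $y\ge4/\lambda$ we have $\ell'\le5\lambda/4$ and, by \eqref{eq:close},
$$
-\ell'(y)\le\bar s(4/\lambda)-\lambda=\frac\lambda4-\ell'(4/\lambda)\le\frac\lambda2 .
$$
It follows that $(\log w)'\le\Gamma+\beta$ on $(0,\infty)$ and $(\log w)'\ge-\lambda-\beta$ on $[y_0,\infty)$. These are (ii) and (iii).
\end{proof}

\section{Comparison with two explicit problems}\label{sec:comp}

\subsection{The linear system for the masses}

\begin{dfn}
A \emph{block} is either a Dirac mass on $(0,\infty)$ or the Lebesgue measure on an open subinterval of $(0,\infty)$. A \emph{system} of order $n\ge1$ consists of $n+1$ disjoint blocks $\nu_0,\dots,\nu_n$, listed from left to right, and of an exponential space $E$ of dimension $n$. We put
$$
v_k(y)=y\int e^{-sy}\dd\nu_k(s).
$$
A \emph{weight} for the system is a function $w\ge0$, positive on a half-line, such that the Laplace transforms of all the $v_kw$ converge near the nodes of $E$.
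\end{dfn}

By Descartes' rule, $\sum_kb_kv_k$ has at most as many zeros as the nonzero sequence $(b_k)$ has sign changes. So every subfamily of the $v_k$ spans a Chebyshev space. Moreover, all the minors of the matrix $[v_k(y_i)]$ are positive when the rows are listed by decreasing $y_i$. Indeed, this is true for the kernel $e^{-sy}$ \cite{Kar}, and it is preserved by integration over the blocks.

For a Chebyshev space $V$ of dimension $d$ with a basis $(f_a)$, let $\Delta_V(y)=|\det[f_a(y_i)]|$ for $y\in\mathcal C_d$. We write $\Delta_k$ when the basis is $(v_a)_{a\ne k}$, and we define
$$
D_k(w)=\int_{\mathcal C_n}\Delta_E(y)\,\Delta_k(y)\prod_{i=1}^nw(y_i)\dd y>0 .
$$
Let $(e_a)$ be a basis of $E$. By Andr\'eief's identity, the $D_k(w)$ are the maximal minors of the matrix $[\int e_av_kw]$, up to a common sign. Cramer's rule then gives
\begin{equation}\label{eq:cramer}
w\sum_{k=0}^n(-1)^kc_kv_k\perp E\quad\Longleftrightarrow\quad (c_k)\text{ is proportional to }(D_k(w)).
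\end{equation}

The equilibrium is described by a system of order $n=2N-1$, which we call the \emph{main system}. Its blocks are
$$
\delta_{s_1},\quad(\lambda,s_2),\quad\delta_{s_2},\quad(s_2,s_3),\quad\dots,\quad\delta_{s_N},\quad(1,\infty).
$$
Its space $E$ has double nodes at $s_1,\dots,s_{N-1}$ and a simple node at $1$. The function $w$ of \eqref{eq:w} is a weight for it. Indeed $v_k\le(1+y)e^{-s_1y}$ and $q\ge m_1ye^{-s_1y}$, so $v_kw$ grows at most polynomially at infinity and at most logarithmically at $0$. By \eqref{eq:contact} and \eqref{eq:nu}, the left side of \eqref{eq:cramer} holds with
\begin{equation}\label{eq:c}
c_{2j-2}=m_j,\qquad c_{2j-1}=1\qquad(1\le j\le N).
\end{equation}

\subsection{Monotonicity properties}

\begin{lem}\label{lem:signs}
Let $V\subset V'$ be Chebyshev spaces of dimensions $d$ and $d+1$, and let $t>0$.
\begin{itemize}
\item[(i)] The function $\Delta_V$ satisfies \eqref{eq:lattice}.
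\item[(ii)] The ratio $\Delta_{V'}(y,t)/\Delta_V(y)$ is decreasing on $\{y\in\mathcal C_d:y_d<t\}$. The ratio $\Delta_{V'}(t,y)/\Delta_V(y)$ is increasing on $\{y\in\mathcal C_d:y_1>t\}$.
\item[(iii)] In any system, $\Delta_j/\Delta_k$ is decreasing on $\mathcal C_n$ if $j<k$.
\end{itemize}
\end{lem}

\begin{proof}
All the domains are convex, so it suffices to consider the variables one at a time.

(i) Let $l_1,\dots,l_d$ be the Lagrange basis of $V$ at the points $y_1,\dots,y_d$. The zeros of $l_a$ are the $y_b$ with $b\ne a$, and they are simple. We have $\partial_{y_a}\log\Delta_V=l_a'(y_a)$, and $\partial_{y_b}l_a=-l_a'(y_b)\,l_b$ for $b\ne a$. Hence
$$
\partial_{y_b}\partial_{y_a}\log\Delta_V=-l_a'(y_b)\,l_b'(y_a).
$$
For $a<b$, the two factors have signs $(-1)^{b-a}$ and $(-1)^{b-a-1}$. So the mixed derivatives are positive. Integrating them over the parallelogram with vertices $y\wedge y'$, $y$, $y'$, $y\vee y'$ gives \eqref{eq:lattice}.

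(ii) Fix $f\in V'\setminus V$ and let $\rho=f-\sum_af(y_a)l_a$. Both ratios are equal to a constant times $|\rho(t)|$. The zeros of $\rho$ are the $y_a$, they are simple, and $\partial_{y_a}\rho(t)=-\rho'(y_a)l_a(t)$. If $t>y_d$, then $\rho'(y_a)/\rho(t)$ and $l_a(t)$ both have sign $(-1)^{d-a}$. If $t<y_1$, their signs are $(-1)^a$ and $(-1)^{a-1}$. The claim follows.

(iii) Fix $n-1$ coordinates and give the remaining one the values $t<t'$. Consider the square matrix $[v_a(y_i)]$ built on these $n+1$ points, in decreasing order. We apply the Desnanot--Jacobi identity to the rows of $t'$ and $t$ and to the columns $j$ and $k$. It expresses $\Delta_j(t)\Delta_k(t')-\Delta_k(t)\Delta_j(t')$ as a product of two positive minors.
\end{proof}

The next lemma describes the effect of a change of weight. The constant in it does not depend on the order of the system.

\begin{lem}\label{lem:weights}
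Let $w$ and $\tilde w=wf/g$ be weights for a system, where $f\ge0$ and $g$ are nondecreasing and $1\le g\le M$. Then
$$
\frac{D_j(\tilde w)}{D_k(\tilde w)}\le M\,\frac{D_j(w)}{D_k(w)}\qquad\text{for }j<k .
$$
\end{lem}

\begin{proof}
Let $\E_k^w$ be the expectation for the density proportional to $\Delta_E\Delta_k\prod_iw(y_i)$ on $\mathcal C_n$. This density satisfies \eqref{eq:lattice} by Lemma~\ref{lem:signs}(i). We apply the FKG inequality under $\E_k^w$ to the decreasing function $\Delta_j/\Delta_k$ and the nondecreasing function $\prod_if(y_i)$. This gives
$$
\frac{D_j(wf)}{D_k(wf)}\le\frac{D_j(w)}{D_k(w)} .
$$
Since $wf=\tilde wg$, it remains to prove that
\begin{equation}\label{eq:interlace}
\E_k^{\tilde w}\prod_{i=1}^ng(y_i)\le M\,\E_j^{\tilde w}\prod_{i=1}^ng(y_i).
\end{equation}

This is clear if $n=1$. Otherwise, let $V_*$ be the span of the $v_a$ with $a\ne j,k$, and let $E_*\subset E$ be an exponential space of dimension $n-1$. Let $\E_*$ be the expectation for the density proportional to $\Delta_{E_*}\Delta_{V_*}\prod_i\tilde w(y_i)$ on $\mathcal C_{n-1}$. This density also satisfies \eqref{eq:lattice}.

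Under $\E_k^{\tilde w}$, condition on $y_n=t$. By Lemma~\ref{lem:signs}(ii), the law of $(y_1,\dots,y_{n-1})$ has a nonincreasing density with respect to the law of $\E_*$. Under $\E_j^{\tilde w}$, condition on $y_1=t$. By the same lemma, the law of $(y_2,\dots,y_n)$ has a nondecreasing density with respect to the law of $\E_*$. The FKG inequality under $\E_*$, followed by integration in $t$, gives
$$
\E_k^{\tilde w}\prod_{i=1}^{n-1}g(y_i)\le\E_*\prod_{i=1}^{n-1}g(y_i)\le\E_j^{\tilde w}\prod_{i=2}^{n}g(y_i).
$$
As $1\le g\le M$, this implies \eqref{eq:interlace}.
\end{proof}

We also need to remove blocks. The following remark will be used twice.
\begin{itemize}
\item[(A)] If the real sequence $b_0,\dots,b_n$ has at least $a$ sign changes, then the sequence $((-1)^kb_k)$ has at most $n-a$ sign changes.
\end{itemize}
Indeed, suppose that $b_j$ and $b_k$ have opposite signs, with $j<k$. The number of sign changes of the second sequence between $j$ and $k$ is at most $k-j$ and has the parity of $k-j-1$. So it is at most $k-j-1$.

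\begin{lem}\label{lem:delete}
In a system of order $n\ge2$ with weight $w$, remove the block $\nu_0$ and replace $E$ by an exponential subspace $E'$ of dimension $n-1$. Let $D_1',\dots,D_n'$ be the minors of the new system. Then $D_k(w)/D_k'(w)$ is nonincreasing in $k$.
\end{lem}

\begin{proof}
Suppose that $D_j/D_j'<t<D_k/D_k'$ for some $j<k$. Put $b_0=D_0$ and $b_a=D_a-tD_a'$ for $a\ge1$. Then $b_0>0$, $b_j<0$ and $b_k>0$. By (A) and Descartes' rule, the nonzero function $w\sum_a(-1)^ab_av_a$ has at most $n-2$ sign changes. By \eqref{eq:cramer} it is orthogonal to $E'$. This contradicts (D).
\end{proof}

\subsection{The upper comparison}

\begin{prp}\label{prp:upper}
For all $r\in\R$ and $0<\theta\le\pi/2$,
$$
\int_r^{r+1}e^{U(x+i\theta)}\dd x\le\frac{C(1+e^r)}\theta .
$$
\end{prp}

\begin{proof}
From the main system we remove the first two blocks and the double node $s_1$. Let $D_2^+,\dots,D_n^+$ be the minors of the resulting system. Two applications of Lemma~\ref{lem:delete} give $D_k^+(w)/D_n^+(w)\le c_k/c_n=c_k$.

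The function $e^{\Gamma y}$ is a weight for this system, because $2s_2>\Gamma$. By Proposition~\ref{prp:weight}(ii), it has the form $wf/g$ with $f$ nondecreasing. Lemma~\ref{lem:weights} then gives
$$
c_k^+:=\frac{D_k^+(e^{\Gamma y})}{D_n^+(e^{\Gamma y})}\le Cc_k\qquad(2\le k\le n).
$$
By \eqref{eq:c}, the measure $\nu^+=\sum_{k\ge2}(-1)^kc_k^+\nu_k$ satisfies
\begin{equation}\label{eq:nuplus}
|\nu^+|\le C\Big(\sum_{j\ge2}m_j\delta_{s_j}+\one_{(s_2,\infty)}\dd s\Big).
\end{equation}

We now identify this measure. The Laplace transform of $e^{\Gamma y}\sum_{k\ge2}(-1)^kc_k^+v_k$ is
$$
\int\frac{\dd\nu^+(t)}{(s+t-\Gamma)^2}.
$$
This is a rational function of $s$ with denominator $\prod_{j\ge2}(s+s_j-\Gamma)^2$. It behaves like $-1/s$ at infinity, since $c_n^+=1$ and $n$ is odd. So its numerator has degree $2N-3$. By \eqref{eq:cramer} it has double zeros at $s_2,\dots,s_{N-1}$ and a zero at $1$. It is therefore equal to $B(s)^2/(1-s)$. We put $s=\Gamma-\zeta$ and use $B(\Gamma-\zeta)=1/B(\zeta)$ to get
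\begin{equation}\label{eq:identity}
\frac1{B(\zeta)^2}=(1-\Gamma+\zeta)\int\frac{\dd\nu^+(t)}{(t-\zeta)^2},\qquad\zeta\notin[s_2,\infty).
\end{equation}

Write $\zeta=\Gamma/2+e^{-x-i\theta}$ and $t=\Gamma/2+e^{-\xi}$. Then
$$
|t-\zeta|^2=4e^{-x-\xi}\Big(\sinh^2\frac{x-\xi}2+\sin^2\frac\theta2\Big).
$$
Let $\varrho$ be the measure $e^\xi\dd|\nu^+|(t)$, written in the variable $\xi$. By \eqref{eq:nuplus} and \eqref{eq:xj}, $\varrho\le C(\sum_{j\ge2}\mu_j\delta_{x_j}+\dd\xi)$. By Theorem~\ref{thm:first}, its mass on every unit interval is at most $C$. Now \eqref{eq:identity} gives
$$
e^{U(x+i\theta)}\le\frac{1+e^x}4\int\frac{\dd\varrho(\xi)}{\sinh^2\frac{x-\xi}2+\sin^2\frac\theta2},
$$
and we conclude by integrating in $x$.
\end{proof}

\subsection{The lower comparison}

We define
$$
A(x)=10\lambda\sum_{j=2}^N\min\{e^x,e^{x_j}\}.
$$

\begin{prp}\label{prp:lower}
There is an absolute constant $C_0\ge1$ such that, for all $x\in[1,L]$ different from the $x_j$,
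$$
1\le C_0\,e^{A(x)}\int_0^{\pi/2}e^{U(x+i\theta)-x}\dd\theta .
$$
\end{prp}

\begin{proof}
We modify the main system in three ways. We remove the last block, we remove the node $1$, and we replace the first block $\delta_{s_1}$ by $\delta_\lambda$. This gives a system of order $n-1$, with space $E^-$ and minors $D_0^-,\dots,D_{n-1}^-$.

\medskip\noindent
\textbf{Comparison of the coefficients.} Let $w_0=w\one_{(y_0,\infty)}$ and $c_k'=D_k^-(w_0)$. We claim that
\begin{equation}\label{eq:claim}
\frac{c_k}{c_{n-1}}\le\frac{c_k'}{c_{n-1}'}\qquad(1\le k\le n-2).
\end{equation}
Suppose instead that $c_{n-1}/c'_{n-1}<t<c_k/c_k'$. Put
$$
v=c_0'\,ye^{-\lambda y}+\sum_{a=1}^{n-1}(-1)^ac_a'v_a,\qquad G=q-q_*-tv .
$$
The coefficients of $G$, listed in the order of the blocks, are $c_0$ followed by $((-1)^ab_a)_{0\le a\le n}$, where
$$
b_0=-tc_0',\qquad b_a=c_a-tc_a'\quad(1\le a\le n-1),\qquad b_n=c_n .
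$$
We have $b_0<0$, $b_k>0$, $b_{n-1}<0$ and $b_n>0$. By (A) and Descartes' rule, $G$ has at most $1+(n-3)=n-2$ sign changes. This remains true if $s_1=\lambda$, when the first two coefficients are added together.

The function $\ell-tvw_0$ is negative on $(0,y_0]$ by Proposition~\ref{prp:weight}(i), and it has the sign of $G$ on $(y_0,\infty)$. Since $G(0^+)=-1$, it has no more sign changes than $G$. But it is orthogonal to $E^-$, which has dimension $n-1$. This contradicts (D) and proves \eqref{eq:claim}.

By Proposition~\ref{prp:weight}(iii), $w_0=e^{-\lambda y}f/g$ with $f\ge0$ nondecreasing. Let $(c_k^-)$ be a positive multiple of $(D_k^-(e^{-\lambda y}))$. We combine Lemma~\ref{lem:weights}, \eqref{eq:claim} and the bound $c_{n-1}=m_N\le C$. For the odd indices, where $c_k=1$, we obtain
\begin{equation}\label{eq:odd}
1\le C\,\frac{c_k^-}{c_{n-1}^-}\qquad(k=1,3,\dots,n-2).
\end{equation}

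\medskip\noindent
\textbf{The explicit solution.} Let $\nu^-=c_0^-\delta_\lambda+\sum_{k=1}^{n-1}(-1)^kc_k^-\nu_k$. The function $\int(s+t+\lambda)^{-2}\dd\nu^-(t)$ is rational in $s$, with denominator $(s+2\lambda)^2\prod_{j\ge2}(s+s_j+\lambda)^2$. It is $O(s^{-2})$ at infinity, because $\nu^-$ has compact support. By \eqref{eq:cramer} it has double zeros at $s_1,\dots,s_{N-1}$. This determines it up to a factor. With $s=-\lambda-\zeta$ and a suitable normalization of $(c_k^-)$, we get
$$
\int\frac{\dd\nu^-(t)}{(t-\zeta)^2}=R(\zeta):=\frac{(\zeta+s_1+\lambda)^2}{(\zeta-\lambda)^2(\zeta-1)^2}\prod_{j=2}^{N-1}\Big(\frac{\zeta+s_j+\lambda}{\zeta-s_j}\Big)^2 .
$$
In particular $c_{n-1}^-=\lim_{\zeta\to1}(\zeta-1)^2R(\zeta)\ge1$.

The point $\sigma=\Gamma/2+e^{-x}$ belongs to $(\lambda,1/2]$ and is not a trait. So it lies in one of the intervals $\nu_k$, with $k$ odd. An interval $(a,b)$ contributes a multiple of $\frac1{a-\zeta}-\frac1{b-\zeta}$ to $R$, and a Dirac mass contributes no residue. Hence $c_k^-$ is the sum of the residues of $R$ to the left of $\sigma$. These poles are the ones inside the circle $\zeta=\Gamma/2+\tau$, $|\tau|=e^{-x}$. By \eqref{eq:odd},
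\begin{equation}\label{eq:circle}
1\le Ce^{-x}\int_{-\pi}^\pi\big|R\big(\Gamma/2+e^{-x-i\theta}\big)\big|\dd\theta .
\end{equation}

On this circle the factor in front of the product in $R$ is at most $C$, since $e^{-x}\ge\lambda$ and $|\zeta|\le1/2$. Let $\tau_j=e^{-x_j}$. Then $\zeta-s_j=\tau-\tau_j$ and $\zeta+s_j+\lambda=\tau+\tau_j+5\lambda/2$. Since $\max_\pm|\tau\pm\tau_j|\ge(|\tau|+\tau_j)/\sqrt2$,
$$
\Big|\frac{\zeta+s_j+\lambda}{\zeta-s_j}\Big|\le\Big(1+\frac{5\lambda}{|\tau|+\tau_j}\Big)\max\Big\{1,\Big|\frac{\tau+\tau_j}{\tau-\tau_j}\Big|\Big\}.
$$
The last quotient is at least $1$ for $|\theta|\le\pi/2$, and at most $1$ otherwise. So $|R|\le Ce^{A(x)+U(x+i\theta)}$ on the right half of the circle, and $|R|\le Ce^{A(x)}$ on the left half. On the right half, $U$ is nonnegative and even in $\theta$. The result now follows from \eqref{eq:circle}.
\end{proof}

\section{The high signal-to-noise limit}\label{sec:limit}

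\subsection{The estimates on $U$}

Let $\mathcal M(r)$ be the number of indices $j\ge2$ with $x_j\le r$.

\begin{lem}\label{lem:count}
For $r\ge0$, the interval $[r,r+1]$ contains at most $C(1+r)$ of the points $x_j$. For $r\ge2$ and $0\le\theta\le1$,
\begin{equation}\label{eq:count}
\int_0^rU(x+i\theta)\dd x=\pi(\pi-2\theta)\,\mathcal M(r)+O(r).
\end{equation}
Moreover, for $r\ge2$,
\begin{equation}\label{eq:up}
\int_0^rU(x)\dd x\le\frac{r^2}2+r\log r+Cr .
\end{equation}
\end{lem}

\begin{proof}
We have $U(x+i\theta)=\sum_jK_\theta(x-x_j)$, where $K_\theta(x)=2\log|\coth\frac{x+i\theta}2|$. For $0\le\theta\le\pi/2$ we have $0\le K_\theta\le K_0$. The expansion $K_\theta(x)=4\sum_{a\text{ odd}}a^{-1}e^{-a|x|}\cos a\theta$ gives
$$
\int_\R K_\theta=8\sum_{a\text{ odd}}\frac{\cos a\theta}{a^2}=\pi(\pi-2\theta),\qquad\int_d^\infty K_\theta\le Ce^{-d}\quad(d\ge0).
$$
By Proposition~\ref{prp:upper} and Jensen's inequality,
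\begin{equation}\label{eq:jensen}
\int_r^{r+1}U(x+i\theta)\dd x\le r+\log\frac1\theta+C\qquad(r\ge0,\ 0<\theta\le1).
\end{equation}
Since $K_1\ge c$ on $[-1,1]$, the choice $\theta=1$ proves the first claim.

The error in \eqref{eq:count} is at most $C\sum_j(e^{-x_j}+e^{-|x_j-r|})$. This is $O(r)$ by the first claim.

Finally, we sum \eqref{eq:jensen} over unit intervals with $\theta=1/r$ and use \eqref{eq:count}. This gives
$$
\pi^2\Big(1-\frac2{\pi r}\Big)\mathcal M(r)\le\frac{r^2}2+r\log r+Cr .
$$
So $\pi^2\mathcal M(r)\le r^2/2+r\log r+Cr$, and \eqref{eq:up} follows from \eqref{eq:count} with $\theta=0$.
\end{proof}

To obtain the logarithmic term in the lower bound, we show that only the angles $\theta$ of order $1/x$ matter in Proposition~\ref{prp:lower}.

\begin{lem}\label{lem:down}
For $2\le r\le L-1$,
$$
\int_r^{r+1}\big(U(x)-x-\log x\big)_-\dd x\le C+2\int_r^{r+1}A(x)\dd x .
$$
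\end{lem}

\begin{proof}
Consider $B$ as a function of $\omega=x+i\theta$, and let $\Psi(\omega)=B^{-2}\exp(-\omega-i\omega^2/\pi)$. This function is holomorphic near the strip $1/r\le\theta\le\pi/2$, where it grows at most exponentially, and
$$
|\Psi(x+i\theta)|=\exp\Big(U(x+i\theta)-x+\frac{2x\theta}\pi\Big).
$$
On the line $\theta=\pi/2$ we have $|\Psi|=1$. On the line $\theta=1/r$, Proposition~\ref{prp:upper} gives, for all $r'\in\R$,
$$
\int_{r'}^{r'+1}|\Psi|\dd x\le Cr\,(1+e^{-r'})\,e^{2r'/(\pi r)}\le Cr\,e^{|r'-r|}.
$$
So the $L^1$ norm of $\Psi(\omega)e^{-(\omega-r)^2}$ is at most $Cr$ on both lines. By the three lines theorem for $L^1$ norms, the same holds on every line in between. Hence
$$
\int_r^{r+1}e^{U(x+i\theta)-x}\dd x\le Cr\,e^{-2r\theta/\pi}\qquad(1/r\le\theta\le\pi/2).
$$
It follows that
$$
T(x):=\int_{1/r}^{\pi/2}e^{U(x+i\theta)-x}e^{r\theta/\pi}\dd\theta\qquad\text{satisfies}\qquad\int_r^{r+1}T\dd x\le C .
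$$

Let $x\in[r,r+1]$ be different from the $x_j$. Since $U(x+i\theta)\le U(x)$, Proposition~\ref{prp:lower} gives, for every $\eta\ge1/r$,
$$
1\le C_0e^{A(x)}\Big(\eta\,e^{U(x)-x}+e^{-r\eta/\pi}\,T(x)\Big).
$$
We choose $\eta=\frac\pi r\big(1+A(x)+T(x)+\log2C_0\big)$. Then the second term contributes at most $1/2$, so that $U(x)\ge x-\log\eta-A(x)-C$. Using $\log(1+t)\le t$ for $t\ge0$, we obtain
$$
U(x)\ge x+\log r-2A(x)-T(x)-C .
$$
We conclude by integrating over $[r,r+1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HC}}

By \eqref{eq:xj} and Lemma~\ref{lem:count}, all the $x_j$ lie in $(0,L+2)$, and each unit interval contains at most $CL$ of them. Since $\lambda=e^{-L}$, this gives
$$
A(x)\le CL\,(L+2-x)\,e^{x-L}\le CL\,e^{(x-L)/2}\qquad(0\le x\le L).
$$
The function $t\mapsto te^{-t/2}$ decreases for $t\ge2$. Therefore
$$
\int_0^rA\dd x\le CL\,e^{(r-L)/2}\le Cr\qquad(2\le r\le L).
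$$

We sum Lemma~\ref{lem:down} over the unit intervals with integer endpoints contained in $[2,r]$. On the rest of $[0,r]$, which has length at most $3$, we only use $U\ge0$. We get
$$
\int_0^r(U-x-\log x)_-\dd x\le Cr .
$$
By \eqref{eq:up}, $\int_0^r(U-x-\log x)\dd x\le Cr$. These two bounds prove the estimate in the theorem. For $r=L$ it reads
$$
\int_0^1\Big|u_\e(z)+z+\e\log\frac z\e\Big|\dd z\le C\e,
$$
which gives the convergence of $u_\e$. \qed

\section{Discussion of the limit profile}\label{sec:profile}

It remains to read the number of dominant traits from the function $U$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:HC} and \eqref{eq:count} with $\theta=0$,
$$
\pi^2\mathcal M(r)=\frac{r^2}2+r\log r+O(r)\qquad(2\le r\le L).
$$
The level with trait $s_j$ has $\log(1+|X|^2)=-\log s_j$. For $j\ge2$ this number lies in $[x_j-\log4,\,x_j]$, by \eqref{eq:xj}. Hence
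$$
\mathcal M(r)\le\mathcal N(r)\le\mathcal M(r+\log4)+1 .
$$
The two bounds differ by $O(r)$, by Lemma~\ref{lem:count}. This proves \eqref{eq:local}.

By Theorem~\ref{thm:first}, all the traits except $s_1$ are larger than $\lambda=e^{-L}$. So $N-1\le\mathcal N(L)\le N$, and
$$
N=\frac{L^2}{2\pi^2}+\frac{L\log L}{\pi^2}+O(L).
$$
Finally, \eqref{eq:L} gives
$$
\frac{L^2}2=\frac{(\log P)^2}2+\log P\log\log P+O(\log P),\qquad L\log L=\log P\log\log P+O(\log P).
$$
This proves \eqref{eq:total}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~C. Abbott and B.~B. Machta, A scaling law from discrete to continuous solutions of channel capacity problems in the low-noise limit, \emph{J. Stat. Phys.} 176 (2019), 214--227.

\bibitem{AFTS} I.~C. Abou-Faycal, M.~D. Trott and S.~Shamai (Shitz), The capacity of discrete-time memoryless Rayleigh-fading channels, \emph{IEEE Trans. Inform. Theory} 47 (2001), 1290--1301.

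\bibitem{DJMP} O.~Diekmann, P.-E. Jabin, S.~Mischler and B.~Perthame, The dynamics of adaptation: an illuminating example and a Hamilton--Jacobi approach, \emph{Theor. Popul. Biol.} 67 (2005), 257--271.

\bibitem{DYPS} A.~Dytso, S.~Yagli, H.~V. Poor and S.~Shamai (Shitz), The capacity achieving distribution for the amplitude constrained additive Gaussian channel: an upper bound on the number of mass points, \emph{IEEE Trans. Inform. Theory} 66 (2020), 2006--2022.

\bibitem{FBDK} A.~Favano, L.~Barletta, A.~Dytso and G.~Kramer, Capacity-achieving input of non-coherent Rayleigh fading channels: bounds on the number of mass points, \emph{Proc. IEEE Int. Conf. Commun.}, 2024.

\bibitem{FBD} I~M.~T.~H. Firdaus, L.~Barletta and A.~Dytso, An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel, arXiv:2612.01667.

\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971), 89--103.

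\bibitem{GLM} A.~G\'arriz, A.~L\'eculier and S.~Mirrahimi, Impact of the horizontal gene transfer on the evolutionary equilibria of a population, arXiv:2301.09341.

\bibitem{Kar} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{KR} S.~Karlin and Y.~Rinott, Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions, \emph{J. Multivariate Anal.} 10 (1980), 467--498.

\bibitem{LM} A.~Lapidoth and S.~M. Moser, Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels, \emph{IEEE Trans. Inform. Theory} 49 (2003), 2426--2467.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Ric} J.~S. Richters, \emph{Communication over fading dispersive channels}, Technical Report 464, MIT Research Laboratory of Electronics, 1967.

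\bibitem{Smi} J.~G. Smith, The information capacity of amplitude- and variance-constrained scalar Gaussian channels, \emph{Inform. Control} 18 (1971), 203--219.

\bibitem{G2} \emph{Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow}, preprint, arXiv:2612.10235.

\bibitem{G1} \emph{Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel}, preprint, arXiv:2612.08808.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{TE} G.~Taricco and M.~Elia, Capacity of fading channel with no side information, \emph{Electron. Lett.} 33 (1997), 1368--1370.

\bibitem{Wal} J.~L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, American Mathematical Society, 1935.

\bibitem{WBD} H.~Wang, L.~Barletta and A.~Dytso, An improved lower bound on cardinality of support of the amplitude-constrained AWGN channel, arXiv:2512.22691.

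\end{thebibliography}

\end{document}
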